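# A short proof that the absolute Galois group of $k((x,t))$ is semi-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harbater and Stevenson proved that, for every field $k$, the absolute Galois group of $K=k((x,t))$ is semi-free of rank $|K|$. We give a short proof that works directly over $K$ and uses only textbook algebra. Starting from any weak solution of an embedding problem, we insert cyclic inertia groups one prime at a time. Each insertion requires one degree-by-degree factorization of a matrix of formal power series.

## 1. Introduction

Let $k$ be any field, let $R=k[[x,t]]$ with maximal ideal $\mathfrak m$, and let $K$ be the fraction field of $R$. A *prime* is an irreducible element $q$ of the factorial ring $R$, taken up to units. It has a valuation $v_q$ and a completion $K_q$. Fixing an embedding of separable closures $K^s\to K_q^s$ gives inertia and decomposition groups $I_q\subset G_q\subset G_K$. All homomorphisms from profinite groups are continuous.

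A *finite embedding problem* consists of a finite Galois extension $L/K$ and a surjection of finite groups $\pi:\Gamma\to\operatorname{Gal}(L/K)$. We write $N=\ker\pi$. A (weak) *solution* is a homomorphism $\phi:G_K\to\Gamma$ with $\pi\phi(\sigma)=\sigma|_L$. It is *proper* if it is surjective. Proper solutions are *independent* if the fixed fields of their kernels are linearly disjoint over $L$. Two solutions *agree at $q$* if their restrictions to $G_q$ are conjugate in $\Gamma$.

**Theorem.** *Suppose that a finite embedding problem over $K$ with $N\ne1$ has a solution $\phi$, and let $S$ be a finite set of primes. Then it has exactly $|K|$ proper solutions. Among them are $|K|$ independent ones that agree with $\phi$ at every prime of $S$. Moreover, $G_K$ has rank $|K|$.*

If $\pi$ splits, a section provides $\phi$. Hence **$G_K$ is semi-free of rank $|K|$**, which is the main theorem of [HS09] (Theorems 1.1 and 5.1). For this $\phi$, agreement at $S$ makes the primes of $L$ above $S$ split completely in the solution field. So we also recover the refinement in [HS09, Proposition 5.3(b)].

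### Previous proofs

Harbater and Stevenson proved quasi-freeness in [HS05]. The semi-free version is in [HS09] and [BHH]. Their proof extends the given cover to $\mathbb P^1_{k[[t]]}$ by the Katz–Gabber theorem and formal patching. It then solves an embedding problem there by repeated blowing up and a second formal patching.

Pop [Po10] and Paran [Pa10] extended the result to fraction fields of complete Noetherian local domains of dimension at least two. Bary-Soroker and Paran [BP] gave a further proof. These arguments have two stages.

1. They solve the problem over a rational function field $K(Z)$. This uses either patching over complete domains [Pa09], or the largeness of $K$ together with Pop's theorem on large fields [Po96] (see also [HJ]).
2. They specialize $Z$, using the Hilbertianity of $K$ and an additional argument to obtain $|K|$ independent specializations.

### What is new

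The contribution is the proof. It avoids both stages above, and it uses no formal or rigid geometry, models of curves, Katz–Gabber theorem or Weierstrass preparation. Its inputs are Hensel's lemma, Kummer and Artin–Schreier–Witt theory, elementary ramification theory, and the dictionary between homomorphisms and Galois algebras. Three observations account for the saving.

* We modify a solution near a single prime at which it splits completely. No Galois-equivariant configuration of patches is needed.
* The patches are explicit quotients of power series rings, and the only matrices to be factored have constant term $1$. We never need the patches to be domains, or the maps between them to be injective.
* We never check that a patched algebra is a field. Properness and independence follow together, at the end, from Jordan's lemma.

Several ideas are borrowed. Patching cyclic covers is due to Harbater [Ha]. Its elementary form, by matrix factorization and intersection, comes from [HV], [HJ] and [HH]. Attaching a cover at a node appears in [HS99]. Neftin and Paran [NP] patched directly over $k((x,t))$, with different rings, to study admissible groups; see also [HHK]. Lemma 1(a) is modelled on the computation in Tate's acyclicity theorem, and Lemma 2 adapts the classical Euclid–Schur argument for split primes. The use of new ramified primes to force independence occurs in [HS09], [Po10] and [BP].

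## 2. Galois algebras

Put $d=|\Gamma|$ and number the elements of $\Gamma$. For a commutative ring $A$, let $\Gamma$ act on the ring of functions $\operatorname{Map}(\Gamma,A)$ by $(\delta m)(\gamma)=m(\gamma\delta)$. The *matrix* of $d$ functions $m_1,\dots,m_d$ is $(m_j(\gamma))_{\gamma,j}$.

A *$\Gamma$-Galois algebra* over a field $F$ is an $F$-algebra with $\Gamma$-action that becomes isomorphic to $\operatorname{Map}(\Gamma,F')$ over some extension field $F'$. For a homomorphism $\phi:G_F\to\Gamma$, put
$$M(\phi)=\{m\in\operatorname{Map}(\Gamma,F^s):\ m(\phi(\sigma)\gamma)=\sigma(m(\gamma))\text{ for all }\sigma\in G_F,\ \gamma\in\Gamma\}.$$
We use the following standard consequences of Galois descent [KMRT, §§18, 28].

* One has $F^s\otimes_FM(\phi)=\operatorname{Map}(\Gamma,F^s)$. So the matrix of an $F$-basis of $M(\phi)$ is invertible. Its entries lie in the fixed field of $\ker\phi$.
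* The map $\phi\mapsto M(\phi)$ is a bijection from conjugacy classes of homomorphisms to isomorphism classes of $\Gamma$-Galois algebras. Extending the base field corresponds to restricting $\phi$.

## 3. Three lemmas

For $\lambda\in K^\times$, define the $K$-algebra
$$F(\lambda)=(K\otimes_RR[[z]])/(z-\lambda).$$
If $v_q(\lambda)>0$, then evaluating power series at $\lambda$ gives a $K$-algebra homomorphism $F(\lambda)\to K_q$.

**Lemma 1 (gluing).** *Let $\lambda,\mu\in K^\times$ satisfy $\lambda\mu\in\mathfrak m$. Put*
$$F_1=F(\lambda),\qquad F_2=\frac{K\otimes_RR[[w]]}{(w-\mu)},\qquad F_0=\frac{K\otimes_RR[[z,w]]}{(z-\lambda,\;w-\mu)},$$
*with the natural maps $F_1\to F_0\leftarrow F_2$.*

*(a) Elements of $F_1$ and $F_2$ with the same image in $F_0$ come from a common element of $K$.*

*(b) Let $Q$ be a $d\times d$ matrix over $R[[z,w]]$ with $Q(0,0)=1$. Then $Q=Q_2Q_1$ over $F_0$ for some $Q_i\in\operatorname{GL}_d(F_i)$.*

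*Proof.* Put $h=\lambda\mu$. Sorting monomials gives
$$R[[z,w]]=\prod_{i\ge0}R[[zw]]\,z^i\ \times\ \prod_{j\ge1}R[[zw]]\,w^j .$$
Since $R$ is complete and $h\in\mathfrak m$, we have $R[[zw]]/(zw-h)=R$. Hence
$$R[[z,w]]/(zw-h)=R[[z]]\oplus wR[[w]].\tag{1}$$
In this quotient, the subrings $R[[z,zw]]$ and $R[[w,zw]]$ have images $R[[z]]$ and $R[[w]]$.

(a) Tensor (1) with $K$ and write the result as $B_0=B_1\oplus wB_2$, where $B_1=K\otimes_R R[[z]]$ and $B_2=K\otimes_R R[[w]]$. Then $B_1\cap B_2=K$. The identity
$$zw-h=w(z-\lambda)+\lambda(w-\mu)$$
shows that $F_0=B_0/(z-\lambda)$ and that
$$(z-\lambda)B_0=(z-\lambda)B_1+(w-\mu)B_2 .$$
So if $a_1\in B_1$ and $a_2\in B_2$ have the same image in $F_0$, then $a_1-a_2=(z-\lambda)b_1+(w-\mu)b_2$ with $b_i\in B_i$. The required element is
$$a_1-(z-\lambda)b_1=a_2+(w-\mu)b_2\in B_1\cap B_2=K.$$

(b) Let a superscript $(n)$ denote the homogeneous part of degree $n$ in $z,w$. Put $Q_1^{(0)}=Q_2^{(0)}=1$. The equation $Q=Q_2Q_1$ then says
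$$Q_1^{(n)}+Q_2^{(n)}=Q^{(n)}-\sum_{0<l<n}Q_2^{(l)}Q_1^{(n-l)}\qquad(n\ge1).$$
Solve this recursively, assigning the monomials $z^iw^j$ with $i\ge j$ to $Q_1$ and the others to $Q_2$. The resulting matrices have entries in $R[[z,zw]]$ and $R[[w,zw]]$ respectively. They are invertible over these rings because their constant terms are $1$. Now take their images in (1), and then in $F_1$ and $F_2$. ∎

**Lemma 2 (split primes).** *Let $E/K$ be a finite separable extension, and let $T$ be a set of fewer than $|K|$ primes. There are a prime $f\notin T$, an element $g\in R\setminus fR$, and a $K$-algebra homomorphism $E\to F(f/g^2)$.*

*Proof.* Write $E=K[Y]/(P)$ with $P\in R[Y]$ monic of degree $n$, and put $b=x\cdot\operatorname{disc}(P)$. Choose $a\in\mathfrak m$ coprime to $b$; one of the infinitely many primes $t+x^i$ will do.

For $u\in k[[x]]$ put $a_u=u+a/b$. The element $b^nP(a_u)\in R$ is congruent to $a^n$ modulo $b$, so it is a nonunit coprime to $b$. Choose a prime factor $f_u$ of it. Then $f_u\nmid b$, and $a_u$ is a simple root of $P$ modulo $f_u$.

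If $u\ne u'$, then $a_u-a_{u'}$ is a unit times a power of $x$. So the $a_u$ are pairwise distinct modulo every prime not dividing $b$. As $P$ has at most $n$ roots in any field, the map $u\mapsto f_u$ is at most $n$-to-one. Since $|k[[x]]|=|k|^{\aleph_0}=|K|$, some $f=f_u$ lies outside $T$.

For this $u$, expand
$$P(a_u+Y)/P'(a_u)=c_0f+Y+c_2Y^2+\dots+c_nY^n,\qquad c_i\in R_{(f)}.$$
Let $g\in R\setminus fR$ be a common denominator of the $c_i$. By the $z$-adic Hensel lemma, the polynomial
$$gc_0z+Y+gc_2Y^2+\dots+g^{n-1}c_nY^n$$
has a root $\eta\in zR[[z]]$. At $z=f/g^2$ this polynomial becomes $P(a_u+gY)/(gP'(a_u))$. So $a_u+g\eta$ is a root of $P$ in $F(f/g^2)$. ∎

The third lemma is standard. Let $k_0$ be the prime field of $K$.

**Lemma 3 (cyclic covers).** *Let $C$ be a finite cyclic group. There are a finite extension $k'/k_0$ and a Galois extension $W/k'(s)$ with group $C$ that is contained in $k'((s))$ and totally ramified at $s=\infty$. The integral closure $D\subset k'[[s]]$ of $k'[s]$ in $W$ has a $k'[s]$-basis $(y_j)$ such that the matrix $(c\,y_j)_{c\in C,\,j}$ is the identity modulo $s$.*

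*Proof.* Write $|C|=ep^\nu$ with $p=\operatorname{char}k$ and $p\nmid e$. In characteristic $0$, take $e=|C|$ and omit the $p$-part. Let $k'$ be generated over $k_0$ by the $e$-th roots of unity. The series $(1+s)^{1/e}\in k_0[[s]]$ generates a cyclic extension of $k'(s)$ of degree $e$, totally ramified at $\infty$.

If $\nu>0$, consider the equation $\operatorname{Frob}(\mathbf y)-\mathbf y=(s,0,\dots,0)$ in Witt vectors of length $\nu$. It has the solution $\mathbf y=-\sum_{i\ge0}(s^{p^i},0,\dots,0)$, with coordinates in $k_0[[s]]$. These coordinates generate a Galois extension of $k'(s)$ whose group embeds in $\mathbb Z/p^\nu$ by $\sigma\mapsto\sigma\mathbf y-\mathbf y$. The first coordinate satisfies $y^p-y=s$, which is ramified at $\infty$. So the inertia group at $\infty$ surjects onto the quotient $\mathbb Z/p$, and is therefore all of $\mathbb Z/p^\nu$. As $k'$ is perfect, this extension is totally ramified at $\infty$.

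Let $W$ be the compositum of these two extensions of coprime degrees. Since $W\subset k'((s))$, the place $s=0$ splits completely in $W$. Hence $y\mapsto((cy)(0))_{c\in C}$ identifies $D/sD$ with $\operatorname{Map}(C,k')$. Any basis of the free $k'[s]$-module $D$ therefore has the required property after a change of basis over $k'$. ∎

## 4. Inserting one inertia group

**Proposition.** *Let $\phi$ be a solution of a finite embedding problem, and let $C$ be a cyclic subgroup of $N$. Let $S$ be a finite set of primes and $T$ a set of fewer than $|K|$ primes. There are a prime $f\notin S\cup T$ and a solution $\psi$ such that $\psi$ agrees with $\phi$ at every prime of $S$, and $\psi(I_f)$ is conjugate to $C$ in $\Gamma$.*

*Proof.* We glue a cyclic cover over $F_1$ to the algebra $M(\phi)$ over $F_2$.

**Step 1: the rings.** Take $k',W,D$ from Lemma 3. Let $E\subset K^s$ be generated by $k'$ and the fixed field of $\ker\phi$, so that $L\subset E$. Apply Lemma 2 to obtain $f\notin S\cup T\cup\{x\}$ and $g$. Put
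$$\lambda=f/g^2,\qquad \mu=\lambda^{-1}x\prod_{q\in S}q .$$
Then $\lambda\mu\in\mathfrak m$, $v_f(\lambda)=1$, $v_f(\mu)=-1$, and $v_q(\mu)>0$ for $q\in S$. So we have the rings $F_0,F_1,F_2$ of Lemma 1, together with $K$-algebra homomorphisms
$$E\to F_1\to K_f,\qquad F_2\to K_q\quad(q\in S).\tag{2}$$
In particular $F_1\neq0$, and $F_1$ and $F_0$ are $E$-algebras.

**Step 2: the algebras.** Let $U\in\operatorname{GL}_d(E)$ be the matrix of a $K$-basis of $M(\phi)$. Put
$$M'=\{m\in\operatorname{Map}(\Gamma,D):\ m(c\gamma)=c(m(\gamma))\text{ for all }c\in C,\ \gamma\in\Gamma\}.$$
This $\Gamma$-stable algebra is a product of copies of $D$, one for each coset $C\gamma$. By Lemma 3 it has a $k'[s]$-basis whose matrix $V$ is the identity modulo $s$. Since $k'[[s]]=k'\otimes_{k_0}k_0[[s]]$, we can write $V$ as a finite sum
$$V=1+s\sum_iX_i\,\xi_i(s),\qquad X_i\in\operatorname{Mat}_d(k'),\quad \xi_i\in k_0[[s]].$$
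Choose a nonzero $r\in R$ such that each of the finitely many matrices $rU^{-1}X_iU\in\operatorname{Mat}_d(F_1)$ lifts to $R[[z]]$. Put $n=v_f(r)+1$, so that
$$v_f(r\mu^n)=-1.\tag{3}$$

Make $F_1$ a $k'[s]$-algebra by $k'\subset E$ and $s\mapsto r\mu^n$. The composite $k'[s]\to F_0$ extends to a homomorphism
$$\varepsilon:k'[[s]]=k'\otimes_{k_0}k_0[[s]]\longrightarrow F_0,\qquad a\otimes\xi(s)\mapsto a\,\xi(rw^n).$$
Define
$$M_1=F_1\otimes_{k'[s]}M',\qquad M_2=F_2\otimes_KM(\phi),\qquad M_0=\operatorname{Map}(\Gamma,F_0).$$
Applying $\varepsilon$ and $E\to F_0$ to the values of functions gives $\Gamma$-equivariant algebra homomorphisms $M_1\to M_0\leftarrow M_2$. The images of our two bases have matrices $\varepsilon(V)$ and $U$.

**Step 3: gluing.** By the choice of $r$, the matrix
$$U^{-1}\varepsilon(V)U=1+w^n\sum_i(rU^{-1}X_iU)\,\xi_i(rw^n)$$
lifts to a matrix over $R[[z,w]]$ with constant term $1$. By Lemma 1(b) it equals $Q_2Q_1$ with $Q_i\in\operatorname{GL}_d(F_i)$. Thus
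$$\varepsilon(V)\cdot UQ_1^{-1}=U\cdot Q_2 .$$
Change the basis of $M_1$ by $UQ_1^{-1}\in\operatorname{GL}_d(F_1)$, and that of $M_2$ by $Q_2\in\operatorname{GL}_d(F_2)$. The new bases $(m_{1j})$ and $(m_{2j})$ have the same image in $M_0$. This image is an $F_0$-basis, because $UQ_2$ is invertible.

Consider the fibre product $M=M_1\times_{M_0}M_2$, a $K$-algebra with $\Gamma$-action. By Lemma 1(a), applied to each coordinate, the pairs $(m_{1j},m_{2j})$ span $M$ over $K$. They are linearly independent because $F_1\ne0$. Therefore
$$F_i\otimes_KM\cong M_i\qquad(i=1,2)\tag{4}$$
as algebras with $\Gamma$-action.

**Step 4: local behaviour.** The valuation $v_f$ of $K_f$ is trivial on the image of $k'$. So by (3), the map $k'[s]\to F_1\to K_f$ extends to an embedding of $k'(s)$ under which $v_f$ restricts to the normalized valuation at $\infty$. The extension $W$ is generated by a root of a polynomial that is Eisenstein at $\infty$, and this polynomial remains Eisenstein over $K_f$. Hence
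$$K_f\otimes_{k'[s]}D=K_f\otimes_{k'(s)}W$$
is a totally ramified Galois field extension of $K_f$ with group $C$. Let $\rho:G_f\to C\subset\Gamma$ be the corresponding homomorphism, so that $\rho(I_f)=C$. By (2) and (4),
$$K_f\otimes_KM\cong K_f\otimes_{k'[s]}M'\cong M(\rho),\qquad K_q\otimes_KM\cong K_q\otimes_KM(\phi)\quad(q\in S).$$
The first formula shows that $M$ is a $\Gamma$-Galois algebra, say $M\cong M(\psi)$, and that $\psi(I_f)$ is conjugate to $C$. The second shows that $\psi|_{G_q}$ is conjugate to $\phi|_{G_q}$ for $q\in S$.

**Step 5: a conjugate of $\psi$ is a solution.** Let $\Gamma$ act on $L$ through $\pi$. For $\ell\in L$, the function $\gamma\mapsto\gamma\ell$ lies in $M(\phi)$, because $\phi$ is a solution. It is constant on each coset $C\gamma$, because $C\subset N$. The indicator functions $\mathbf 1_{C\gamma}$ lie in $M'$, so $\sum_{C\gamma}\gamma\ell\otimes\mathbf 1_{C\gamma}$ is an element of $M_1$ with the same image in $M_0$. Together, these two elements define a $\Gamma$-equivariant $K$-algebra homomorphism $\iota:L\to M\cong M(\psi)$.

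The map $\ell\mapsto\iota(\ell)(1)$ is a $K$-embedding $L\to K^s$, hence an element $\tau\in\operatorname{Gal}(L/K)$. For $\sigma\in G_K$ we have
$$\sigma(\tau\ell)=\iota(\ell)(\psi(\sigma))=\tau(\psi(\sigma)\ell).$$
That is, $\sigma|_L=\tau\,\pi(\psi(\sigma))\,\tau^{-1}$. Conjugating $\psi$ by a lift of $\tau$ to $\Gamma$ gives a solution, and preserves the conclusions of Step 4. ∎

## 5. Proof of the Theorem

By Zorn's lemma there is a maximal independent set $\Psi$, possibly empty, of proper solutions that agree with $\phi$ at every prime of $S$. Suppose that $|\Psi|<|K|$.

Let $\Omega$ be the compositum of $L$ and the solution fields of the members of $\Psi$. A finite separable extension of $K$ ramifies at only finitely many primes, since they divide a discriminant. So the set $T$ of primes ramified in $\Omega$ has fewer than $|K|$ elements.

Starting from $\phi$, apply the Proposition successively, once for each cyclic subgroup $C$ of $N$. After each application, add the new prime to $S$, so that later applications preserve the image of its inertia group up to conjugacy. We obtain a solution $\psi$ that agrees with $\phi$ on the original set $S$, and primes $f_C\notin T$ such that $\psi(I_{f_C})$ is $\Gamma$-conjugate to $C$.

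Put $H=\psi(G_\Omega)$. This is a subgroup of $N$ normalized by $\psi(G_K)$. Since $f_C\notin T$, we have $I_{f_C}\subset G_\Omega$. Hence the $\Gamma$-conjugates of $H$ cover $N$. As $\psi$ is a solution, $\Gamma=N\psi(G_K)$, so the $N$-conjugates of $H$ already cover $N$. Jordan's counting argument now gives
$$|N|\le1+[N:H]\,(|H|-1),$$
which forces $H=N$.

Thus $\psi$ is proper. Its solution field $L_\psi$ satisfies
$$[\Omega L_\psi:\Omega]=|N|=[L_\psi:L],$$
so $L_\psi$ is linearly disjoint from $\Omega$ over $L$. Since $N\ne1$, we have $\psi\notin\Psi$, which contradicts the maximality of $\Psi$. Therefore $|\Psi|\ge|K|$.

On the other hand, there are only $|K|$ polynomials over $K$. So $G_K$ has at most $|K|$ open normal subgroups, and at most $|K|$ homomorphisms to $\Gamma$. This gives the exact count of proper solutions.

Finally, taking $L=K$ and $\Gamma=\mathbb Z/2$ shows that $G_K$ has $|K|$ open subgroups of index two. In particular, it is not finitely generated. Its rank is therefore the number of its open normal subgroups [FJ, Proposition 17.1.2], which is $|K|$. ∎

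## 6. Other complete local domains

The same argument gives the more general theorem of Pop and Paran: *the absolute Galois group of the fraction field of a complete Noetherian local domain of dimension at least two is semi-free, of rank the cardinality of that field.*

By Cohen's structure theorem, such a domain is finite over a subring $R=A[[t_1,\dots,t_m]]$, where $m\ge1$ and $A$ is a complete discrete valuation ring with uniformizer $x$. An open subgroup of a semi-free group is semi-free of the same rank [BHH, Main Theorem, case I]. So it suffices to treat this ring $R$, which is factorial.

In Lemma 2, replace $k[[x]]$ by $A$ and $t$ by $t_1$; one still has $|A|=|K|$. In equal characteristic nothing else changes.

In mixed characteristic, use $y=(1+e^2s)^{1/e}\in\mathbb Z[[s]]$ in Lemma 3. Then $D=k'[y]\subset k'\otimes_{\mathbb Z}\mathbb Z[[s]]$. In Step 2 we may therefore take $\xi_i\in\mathbb Z[[s]]$ and define $\varepsilon$ on $k'\otimes_{\mathbb Z}\mathbb Z[[s]]$ by the same formula. In Step 4, $v_f$ is still trivial on $k'$, because $f\neq x$. The rest is unchanged.

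## References

[BHH] L. Bary-Soroker, D. Haran, D. Harbater, *Permanence criteria for semi-free profinite groups*, Math. Ann. 348 (2010); arXiv:0810.0845.

[BP] L. Bary-Soroker, E. Paran, *Fully Hilbertian fields*, Israel J. Math. 194 (2013); arXiv:0907.0343.

[FJ] M. Fried, M. Jarden, *Field Arithmetic*, 2nd ed., Springer, 2005.

[Ha] D. Harbater, *Galois coverings of the arithmetic line*, Lecture Notes in Math. 1240, Springer, 1987, 165–195.

[HH] D. Harbater, J. Hartmann, *Patching over fields*, Israel J. Math. 176 (2010); arXiv:0710.1392.

[HHK] D. Harbater, J. Hartmann, D. Krashen, *Refinements to patching and applications to field invariants*, arXiv:1404.4349.

[HJ] D. Haran, M. Jarden, *Regular split embedding problems over complete valued fields*, Forum Math. 10 (1998), 329–351.

[HS99] D. Harbater, K. Stevenson, *Patching and thickening problems*, J. Algebra 212 (1999), 272–304.

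[HS05] D. Harbater, K. Stevenson, *Local Galois theory in dimension two*, Adv. Math. 198 (2005), 623–653.

[HS09] D. Harbater, K. Stevenson, *Local Galois theory in dimension two: Second edition*, arXiv:0907.3082.

[HV] D. Haran, H. Völklein, *Galois groups over complete valued fields*, Israel J. Math. 93 (1996), 9–27.

[KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The Book of Involutions*, Amer. Math. Soc., 1998.

[NP] D. Neftin, E. Paran, *Admissible groups over two dimensional complete local domains*, arXiv:0910.4154.

[Pa09] E. Paran, *Split embedding problems over complete domains*, Ann. of Math. 170 (2009), 899–914.

[Pa10] E. Paran, *Galois theory over complete local domains*, Math. Ann. 348 (2010), 395–413.

[Po96] F. Pop, *Embedding problems over large fields*, Ann. of Math. 144 (1996), 1–34.

[Po10] F. Pop, *Henselian implies large*, Ann. of Math. 172 (2010), 2183–2195.
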